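\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title{Deciding strong minimality for planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a system $x'=A(x,y)$, $y'=B(x,y)$, where $A$ and $B$ are rational functions with algebraic coefficients. We give a necessary and sufficient condition for its generic type to be strongly minimal, and an algorithm which checks this condition from a bound on the degrees of the complex invariant curves. We then show how to compute such a bound. This second computation terminates unless the foliation defined by the system has what we call a ghost fibre: an invariant closed positive current whose class is integral but has no effective multiple. Strong minimality is therefore decided for every planar system without a ghost fibre. The proofs rely on the classification of order one equations, on Bott's vanishing argument combined with the Hodge index theorem, and on a bound for the poles of rational solutions of $f'=1$.
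\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The model theory of differential fields sorts differential equations by the algebraic relations that their solutions can satisfy. The irreducible pieces in this classification are the \emph{strongly minimal} sets, and a basic task is to recognize them. This article takes up that task for all planar systems
\[
\begin{cases}\tag{$S$}\label{S}
x'=A(x,y)\\
y'=B(x,y)
\end{cases}
\]
where $A,B\in k(x,y)$ are not both zero and $k=\mathbb{Q}^{\alg}\subset\mathbb{C}$. A solution $(x,y)$ is \emph{generic} if $\mathrm{trdeg}(x,y/k)=2$. The generic type of \eqref{S} is \emph{minimal} if
\[\mathrm{trdeg}(x,y/F)=2\text{ or }0\]
for every generic solution and every differential field $F$ containing $k$. For planar systems, this happens exactly when removing finitely many curves and points leaves a strongly minimal set of solutions. It has a strong consequence: generic solutions which are pairwise algebraically independent are then algebraically independent.

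Minimality has so far been established either for generic equations \cite{DF,Jaoui1,Jaoui2}, or for one family at a time. The Lotka-Volterra systems $x'=x(ay+b)$, $y'=y(cx+d)$, with non-zero coefficients, are a recent example. Duan and Nagloo \cite{DN} treated the case $b/d\notin\mathbb{Q}$, and Duan, Eagles and Jimenez \cite{DEJ} showed that minimality holds exactly when $b\neq d$. The latter proof has two steps. One first determines the complex invariant curves, and then applies a criterion derived from work of Jaoui \cite{Jaoui1,Jaoui2}: a singular point lying on none of these curves forces minimality. This criterion is only sufficient. It says nothing about a system which has no singular point, or whose singular points all lie on invariant curves. As for the first step, it is an instance of Poincar\'e's problem of bounding the degrees of invariant curves.

We have two goals:
\begin{itemize}
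\item to replace the criterion by one which is necessary, sufficient and effective,
\item to carry out the first step by an algorithm.
\end{itemize}

Write $v=A\partial_x+B\partial_y$, and let $P$ be the polar divisor of this vector field on $\mathbb{P}^2$. The first goal is reached for every planar system, in Theorems \ref{thm:criterion} and \ref{thm:algA}:

\begin{thmx}\label{A}
The generic type of \eqref{S} fails to be strongly minimal if and only if one of the following exists:
\begin{enumerate}
\item a non-constant $f\in k(x,y)$ with $v(f)=0$,
\item a non-zero $f\in k(x,y)$ with $v(f)=\lambda f$ for some $\lambda\in k^*$,
\item an $f\in k(x,y)$ with $v(f)=1$,
\item a non-constant algebraic function $g$ with $v(g)\in k(g)$ and $g^2-sg+t=0$, where $s,t\in k(x,y)$ have polar divisors at most $P$ and $2P$ respectively.
\end{enumerate}
There is an algorithm which, given $v$ and a bound on the degrees of its irreducible complex invariant curves, decides whether the generic type is strongly minimal. It returns either a function witnessing non-minimality, or the inequations cutting out a strongly minimal set of solutions.
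\end{thmx}

Such a bound always exists, by the theorem of Darboux and Jouanolou. To compute it, let $X\to\mathbb{P}^2$ be the reduction of singularities of the foliation $\F$ defined by $v$. If $v$ has a rational first integral, the class of a fibre in $\Pic(X)$ carries a connection along $\F$ with no residue at the singular points, and it is represented by closed positive currents tangent to $\F$. A \emph{ghost fibre} is a non-zero class which has both of these properties although none of its multiples is effective (Definition \ref{def:ghost}). Our main result is Theorem \ref{thm:algB}:

\begin{thmx}\label{B}
There is an algorithm which takes the system \eqref{S} as its only input and, when it halts, correctly decides whether the generic type is strongly minimal. It halts on every system, except possibly on minimal ones whose foliation has a ghost fibre.
\end{thmx}

A ghost fibre requires an invariant current which is not supported on algebraic curves. There are also simple algebraic conditions which rule it out, proved in Proposition \ref{prop:noghost}:

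\begin{thmx}\label{C}
The algorithm of Theorem \ref{B} halts in each of the following cases:
\begin{enumerate}
\item every closed positive current directed by $\F$ is a finite combination of algebraic curves,
\item some invariant curve of $\mathbb{P}^2$, for instance the line at infinity, contains no dicritical singular point,
\item $A$ and $B$ are coprime polynomials of degree at most $d$, and more than $d(d-1)$ of their common zeros are reduced singular points,
\item every curve of $X$ along which $v$ has a pole is invariant,
\item $X$ is obtained from $\mathbb{P}^2$ by at most nine blow-ups.
\end{enumerate}
\end{thmx}

These results fall short of a decision procedure for all planar systems: we do not know how to bound the invariant curves in the presence of a ghost fibre. By Theorem \ref{A}, this is the only missing step. We also do not compute the relations between pairs of solutions, as is done for Lotka-Volterra systems in \cite{DEJ}.

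Let us describe the methods, and the earlier work closest to them. Our starting point is the equivalence between minimality and the absence of proper almost fibrations, which \cite{DEJ} deduces from a theorem of Jaoui and Moosa \cite{JM}. An almost fibration is an equation of order one, and Jaoui \cite{Jaoui1} studies these through the webs they define. We use the classification of order one equations to reduce to the four cases of Theorem \ref{A}. Case (1) is the subject of the recent preprint \cite{Poin}, which gives an algorithm for the existence of a rational first integral. We do not use that result, and it does not address the other three cases.

Case (3) is the delicate one, because knowing the curves along which $f$ has poles does not bound the orders of those poles. We show that a pole of high order has roots on an infinitesimal neighborhood of the polar divisor, and that too many such roots produce a first integral. This is related to the link between multiple invariant curves and exponential factors found by Christopher, Llibre and Pereira \cite{CLP}, and to Ueda theory \cite{Neeman}.

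For the second goal, the vanishing argument of Bott \cite{BB} shows that the class of an invariant curve is determined by the separatrices it contains, up to an isotropic class. By the Hodge index theorem, only one direction is then left undetermined. Degree bounds in the non-dicritical case are due to Carnicer \cite{Carnicer}. The intersection form of $X$ was used to search for first integrals by Galindo and Monserrat \cite{GM}, and local data at the singular points is used to prescribe cofactors in the semi-algorithm of \cite{Scope}. To control the remaining direction we use the duality between foliation cycles and closed forms, due to Sullivan \cite{Sullivan}.

\medskip

The article is organized as follows. Section \ref{sec:prelim} collects what we need about differential fields, foliations, Picard groups of curves and partial connections. Section \ref{sec:main} contains the proofs of the main theorems. We establish the criterion in subsection \ref{sub:criterion} and make it effective in subsection \ref{sub:slice}. In subsection \ref{sub:curves} we bound the invariant curves, and in subsection \ref{sub:noghost} we rule out ghost fibres in the cases listed above.

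\section{Preliminaries}\label{sec:prelim}

\subsection{Planar systems in differentially closed fields}

Let $K=k(x,y)$, equipped with the derivation $v$. This derivation extends uniquely to $K^{\alg}$, where it commutes with the Galois group. We write $p$ for the generic type of \eqref{S} over $k$, in the theory $\mathrm{DCF}_0$. A \emph{first integral} is an $f\in K\setminus k$ with $v(f)=0$. If there is none, the field of constants of $K^{\alg}$ is $k$.

We use two results from model theory. The first is proved in \cite[Subsection 2.4]{DEJ}, using \cite[Theorem 6.8]{JM}.

\begin{fact}\label{fact:fibration}
The type $p$ is not minimal if and only if $K^{\alg}$ contains a differential subfield of transcendence degree one over $k$.
\end{fact}

Recall that a minimal type is \emph{disintegrated} if pairwise independent realizations of it are independent. The second result goes back to Rosenlicht \cite{Rosenlicht} and to Hrushovski and Itai \cite{HI}; see also \cite{NPT} and \cite[Section 3]{FLLN}.

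\begin{fact}\label{fact:orderone}
Let $C$ be a smooth projective curve over $k$ with a non-zero rational vector field $w$, and let $\omega$ be the $1$-form with $\omega(w)=1$. If the generic type of $(C,w)$ is not disintegrated, then either some non-constant $z\in k(C)$ satisfies $w(z)=1$ or $w(z)=\lambda z$ with $\lambda\in k^*$, or $\omega$ is the pullback of a regular form on an elliptic curve.
\end{fact}

A curve is \emph{invariant} if it is tangent to the foliation $\F$ generated by $v$. If there is no first integral, there are only finitely many irreducible invariant curves \cite{Jouanolou}, and they are then defined over $k$.

\begin{lem}\label{lem:isolated}
Suppose that $p$ is minimal. Then the solutions of \eqref{S} lying outside the invariant curves, the zeros of $v$ and the poles of $v$ form a strongly minimal set.
\end{lem}

\begin{proof}
By Fact \ref{fact:fibration} there is no first integral, so this set is definable. A solution which is algebraic over $k$ is a zero of $v$. A solution of transcendence degree one is the generic point of a curve, which is invariant unless $v$ vanishes along it. Hence the set consists exactly of the realizations of $p$. As $p$ has a unique non-algebraic extension to any set of parameters, every definable subset is finite or cofinite.
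\end{proof}

So minimality and strong minimality of $p$ are the same thing. When they hold, $p$ is disintegrated \cite[Proposition 5.8]{CFN}.

\subsection{Foliations and their singularities}

Our reference for this subsection is \cite[Chapters 1 and 2]{Brunella}. Let $X$ be a smooth projective surface with function field $K$. Since $X$ is rational, $H^1(X,\cO_X)=0$ and $\Pic(X)=H^2(X,\mathbb{Z})$ is a lattice. Locally, $\F$ is generated by a regular vector field $v_0$ with isolated zeros, the \emph{singular points} of $\F$. We write $K_\F$ and $N$ for its cotangent and normal bundles, so that $K_X=K_\F\otimes N^*$. Differentiation along $\F$ is denoted $d_\F:\cO_X\to K_\F$.

A singular point is \emph{reduced} if the linear part of $v_0$ is not nilpotent and the ratio of its eigenvalues is not a positive rational number.

\begin{fact}\label{fact:seidenberg}
Repeatedly blowing up the non-reduced singular points, starting from $\mathbb{P}^2$, leads after finitely many steps to a surface on which all singular points are reduced. Moreover:
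\begin{enumerate}
\item Through a reduced singular point pass exactly two formal invariant branches, which are smooth and transverse.
\item If a reduced singular point is blown up, the exceptional curve is invariant, the new singular points are reduced, and $K_\F$ is replaced by its pullback.
\item If $\Delta$ is an irreducible curve which is not invariant, then $K_\F\cdot\Delta+\Delta^2\geq0$.
\end{enumerate}
\end{fact}

The surface obtained is the \emph{reduction of singularities} of $\F$. A singular point of $\mathbb{P}^2$ is \emph{dicritical} if some exceptional curve above it is not invariant.

For an irreducible curve $E\subset X$ with local equation $u$, let $\mu_E$ be the order of $v$ along $E$. Thus $v=u^{\mu_E}v_0$ at the generic point of $E$, for a suitable generator $v_0$.

\begin{lem}\label{lem:val}
Let $\nu$ be an extension of $\mathrm{ord}_E$ to a finite extension of $K$, and let $h$ be a non-zero element of the completion. If $E$ is invariant, then $\nu(v(h))\geq\nu(h)+\mu_E$. If it is not, then $\nu(v(h))\geq\nu(h)+\mu_E-1$, with equality whenever $\nu(h)\neq0$.
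\end{lem}

\begin{proof}
The completion embeds in $\kappa((u^{1/e}))$ for some $e$ and some finite extension $\kappa$ of $k(E)$. We have $v_0(\kappa)\subset\kappa[[u]]$ and $v_0(u^r)=ru^{r-1}v_0(u)$. Finally, $v_0(u)$ is divisible by $u$ if $E$ is invariant, and is a unit otherwise.
\end{proof}

\subsection{Some effective tools}

We freely use quantifier elimination for algebraically closed and for real closed fields, and the computability of the cohomology of coherent sheaves. We also need to solve one equation in the Picard group of a curve.

\begin{fact}\label{fact:jac}
Given a line bundle of degree zero on a smooth projective curve over $k$, one can decide whether it is torsion, and if so compute its order \cite{Risch,BD}. One can also compute its N\'eron-Tate height to any precision \cite{BHM}.
\end{fact}

\begin{lem}\label{lem:pic}
Let $Y$ be a non-zero effective divisor on a smooth projective surface over $k$.
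\begin{enumerate}
\item The kernel of $\Pic(Y)\to\Pic(Y_{\red})$ is torsion-free.
\item Given line bundles $M$ and $L$ on the surface, one can compute the set of $m\in\mathbb{Z}$ such that $(M\otimes L^m)|_Y$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{N}$ be the nilradical of $\cO_Y$. Global units on $Y_{\red}$ are locally constant, so they lift to $Y$. The kernel in (1) is therefore $H^1(Y,1+\mathcal{N})$, which the logarithm identifies with the vector space $H^1(Y,\mathcal{N})$.

For (2), note that $\pi_*\cO_{\pi^*Y}=\cO_Y$ for a blow-up $\pi$. So we may assume that $Y_{\red}$ has smooth components and normal crossings. Triviality of any single line bundle can be tested by computing its sections. It is thus enough to find a bound on $|m|$, or to reduce to a linear equation.

If $L$ has non-zero degree on some component, degrees bound $|m|$. If $L$ has degree zero but infinite order on some component, then $m^2\hat h(L)=\hat h(M)$ on that component and $\hat h(L)>0$, which bounds $|m|$ by Fact \ref{fact:jac}. Otherwise we split into congruence classes of $m$, and reduce to the case where $L$ and $M$ are trivial on every component. On $Y_{\red}$ they are then given by gluing constants, that is, by points of a torus $(k^*)^r$. If a coordinate of $L$ is not a root of unity, Weil heights bound $|m|$. If all are, we split into congruence classes again, and reduce to the case where $L$ and $M$ are trivial on $Y_{\red}$. The condition is now the linear equation $\log M+m\log L=0$ in $H^1(Y,\mathcal{N})$.
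\end{proof}

\subsection{Partial connections and residues}\label{sub:connections}

Let $Z\subset X$ be the singular scheme of $\F$, whose ideal $J$ is locally generated by the coefficients of $v_0$. There is an exact sequence
\[0\to N^*\to\Omega^1_X\to J\cdot K_\F\to0\text{ .}\]

\begin{defn}
A \emph{partial connection} on a line bundle $L$ is a $k$-linear map $\nabla:L\to L\otimes K_\F$ such that $\nabla(he)=h\nabla e+e\otimes d_\F h$. As $d_\F$ takes values in $J\cdot K_\F$, the reduction of $\nabla$ modulo $J$ is $\cO_X$-linear. It is multiplication by an element of $H^0(Z,K_\F|_Z)$, the \emph{residue} of $\nabla$.
\end{defn}

Residues add under tensor products. If $D$ is a divisor with invariant components, $d_\F$ is a partial connection on $\cO_X(D)$. Its residue is $-d_\F h/h$ modulo $J$, where $h$ is a local equation of $D$. The normal bundle $N$ also has a partial connection, Bott's, given by the Lie bracket with $v_0$.

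Let $\Lambda\subset\Pic(X)$ be the group of classes which admit a partial connection with zero residue. The next lemma is a form of Bott's vanishing theorem.

\begin{lem}\label{lem:bott}
If $L\in\Lambda$ and $M$ admits a partial connection, then $L\cdot M=0$. In particular, $L$ is orthogonal to $N$ and to every invariant curve, and $\Lambda$ has rank at most one.
\end{lem}

\begin{proof}
Choose local generators $e_i=g_{ij}e_j$ of $L$, and write $\nabla e_i=e_i\otimes\theta_i$. Since the residue vanishes, we can refine the cover so that each $\theta_i$ lifts to a $1$-form $\beta_i$. The cocycle $dg_{ij}/g_{ij}-\beta_i+\beta_j$ represents $c_1(L)\in H^1(X,\Omega_X^1)$ and takes values in $N^*$. So $c_1(L)$ comes from $H^1(X,N^*)$. On the other hand, the partial connection on $M$ shows that $c_1(M)$ maps to zero in $H^1(X,K_\F)$. The wedge product $N^*\otimes\Omega_X^1\to K_X$ factors through $N^*\otimes K_\F$, hence $c_1(L)c_1(M)=0$.

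In particular the intersection form vanishes on $\Lambda$. By the Hodge index theorem, such a subgroup of $\Pic(X)$ has rank at most one.
\end{proof}

\section{Planar systems}\label{sec:main}

\subsection{Almost fibrations and strong minimality}\label{sub:criterion}

We first determine the shapes that a witness to non-minimality can take.

\begin{thm}\label{thm:criterion}
The type $p$ is not minimal if and only if one of the conditions (1) to (4) of Theorem \ref{A} holds.
\end{thm}

\begin{proof}
Each condition provides a differential subfield of $K^{\alg}$ of transcendence degree one, so one direction follows from Fact \ref{fact:fibration}. For the other, assume that $p$ is not minimal and that (1), (2) and (3) fail. Let $M\subset K^{\alg}$ be an algebraically closed differential subfield of transcendence degree one. The derivation is not zero on $M$, because (1) fails.

No $z\in K^{\alg}$ satisfies $v(z)=1$, since a multiple of its trace would give (3). No non-zero $z$ satisfies $v(z)=\lambda z$ with $\lambda\in k^*$, since its norm would give (2). The elliptic case of Fact \ref{fact:orderone} cannot occur inside $M$ either. Indeed, it would give a regular $1$-form $\omega$ on a smooth projective model of a finite extension of $K$, with $\omega(v)=1$. The trace of $\omega$ would be a regular $1$-form on $\mathbb{P}^2$ taking a non-zero value on $v$, and there is no such form. So every non-algebraic type realized in $M$ is disintegrated.

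Two distinct conjugates of $M$ over $K$ are algebraically independent over $k$. By disintegration, three distinct conjugates would generate a field of transcendence degree three. Hence $M$ has at most two conjugates. Let $K'$ be the fixed field of its stabilizer, so that $[K':K]\leq2$. Taking symmetric functions shows that $M$ is algebraic over $M\cap K'$. Thus $M\cap K'$ is a differential field, and is the function field of a smooth projective curve $C$.

If $K'=K$, then $\mathbb{P}^2$ dominates $C$. If $K'\neq K$, the two conjugates of $k(C)$ are independent, so $\mathbb{P}^2$ dominates $\mathrm{Sym}^2C$. A rational map from $\mathbb{P}^2$ to an abelian variety is constant, so in both cases $C$ is rational. Write $k(C)=k(g)$ and $v(g)=R(g)$ with $R\in k(T)$. If the form $dT/R(T)$ had no zero on $\mathbb{P}^1$, it would be $dz$ or $dz/(\lambda z)$ in some coordinate, which we have excluded. We choose $g$ so that this form vanishes at $T=\infty$. This means that $R(T)\sim cT^e$ at infinity, with $c\neq0$ and $e\geq3$.

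It remains to bound the poles of $g$. Let $E\subset\mathbb{P}^2$ be an irreducible curve, and $\nu$ an extension of $\mathrm{ord}_E$ to $K'$ with $\nu(g)<0$. Then $\nu(v(g))=e\nu(g)$, so Lemma \ref{lem:val} gives
\begin{equation}\label{eq:pole}
0>(e-1)\nu(g)\geq\mu_E-1\text{ .}
\end{equation}

\emph{We claim that $\mu_E\leq-1$.} If not, then $\mu_E=0$. By Lemma \ref{lem:val}, the curve $E$ is not invariant and $(e-1)\nu(g)=-1$. As $\nu$ takes values in $\frac12\mathbb{Z}$, we get $e=3$ and $\nu(g)=-\frac12$. So $K'$ is a quadratic extension ramified along $E$, and the conjugate $\bar g$ also has valuation $-\frac12$. Let $\tau\in T^{-2}k[[T^{-1}]]$ be the formal primitive of $1/R(T)$. In the completion, $\tau(g)-\tau(\bar g)$ has positive valuation and is killed by $v$. By the equality case of Lemma \ref{lem:val}, it is zero. Applying $\partial_x$ and $\partial_y$ yields $dg/R(g)=d\bar g/R(\bar g)$. This contradicts the algebraic independence of $g$ and $\bar g$, and proves the claim.

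Now \eqref{eq:pole} gives $(e-1)\nu(g)\geq2\mu_E$, hence $\nu(g)\geq\mu_E$. Put $\bar g=g$ if $K'=K$. Then $s=g+\bar g$ and $t=g\bar g$ have polar divisors at most $P$ and $2P$, so (4) holds.
\end{proof}

\begin{rem}
If $A$ and $B$ are polynomials of degree at most $d$, with $d\geq1$, then $s$ and $t$ are polynomials of degrees at most $d-1$ and $2d-2$. Quadratic witnesses arise from symmetric squares. For instance, if $g$ and $\bar g$ solve $g'=g^3-g^2$, their sum and product solve the polynomial system $s'=s^3-3st-s^2+2t$, $t'=t(s^2-2t-s)$.
\end{rem}

\subsection{The \texorpdfstring{$f'=1$}{f'=1} case}\label{sub:slice}

In this subsection we assume that there is no first integral and that the irreducible invariant curves are known. Our goal is to bound the poles of a solution $f\in K$ of $v(f)=1$.

Start from the reduction of singularities, and blow up the nodes of the invariant curves so that these curves become smooth. Then keep blowing up any singular point of $\F$ which lies on a non-invariant curve $\Delta$ with $\mu_\Delta>0$. This terminates by Fact \ref{fact:seidenberg}, since $K_\F\cdot\Delta+\Delta^2$ decreases at each step and no new non-invariant curve appears. In this subsection, $X$ denotes the resulting surface. Put
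\[b=\max(0,\max_E\mu_E)\qquad\text{and}\qquad p_g=\dim H^0(X,K_\F)\text{ .}\]

Let $n_E\geq0$ be the order of the pole of $f$ along $E$. If $E$ is not invariant and $n_E>0$, Lemma \ref{lem:val} gives $n_E=\mu_E-1$. So these poles are bounded, and they avoid the singular points of $\F$.

Now let $E$ be invariant and $q\in E$. In local analytic coordinates $(z,u)$ centered at $q$ with $E=\{u=0\}$, we can write
\[v_0=\alpha\,\partial_z+\beta u\,\partial_u\text{ .}\]
If $q$ is singular, the eigenvalues there are $\alpha_z(q)$, along $E$, and $\beta(q)$. When $\alpha_z(q)\neq0$, we set $c(E,q)=\beta(q)/\alpha_z(q)$.

\begin{lem}\label{lem:local}
Suppose that $E$ is invariant with $n=n_E>b$, and let $q\in E$. If $q$ is singular, then $\alpha_z(q)\neq0$ and $c=c(E,q)$ is a non-positive rational number. Moreover:
\begin{enumerate}
\item If $q$ is not singular, or if $c=0$, then modulo $u^{n-b}$ the function $u^nf$ is holomorphic and non-zero at $q$.
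\item If $c<0$, a second invariant curve $E'$ passes through $q$, and $n_{E'}\geq|c|n$. If in addition $n_{E'}>b$, then $n_{E'}=|c|n$ and the divisor of $f$ near $q$ is $-nE-n_{E'}E'$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $g=u^nf=\sum_{i\geq0}g_i(z)u^i$, with $g_i$ meromorphic and $g_0\neq0$. The function $v_0(f)$ has a pole of order at most $b$ along $E$, so
\begin{equation}\label{eq:flat}
v_0(g)\equiv n\beta g\pmod{u^{n-b}}\text{ .}
\end{equation}
Let $\alpha_0$ and $\beta_0$ be the restrictions of $\alpha$ and $\beta$ to $E$. Then $g_0'/g_0=n\beta_0/\alpha_0$. If $q$ were singular with $\alpha_z(q)=0$, we would have $\beta(q)\neq0$, and this logarithmic derivative would have a multiple pole. So $\alpha_z(q)\neq0$, and $\mathrm{ord}_q\,g_0=nc$. Hence $c$ is rational, and it is not positive because $q$ is reduced.

In case (1), $g_0$ has neither a zero nor a pole at $q$. Let $i<n-b$, and assume that $g_0,\dots,g_{i-1}$ are holomorphic. By \eqref{eq:flat}, so is $\alpha_0g_i'+(i-n)\beta_0g_i$. Suppose that $g_i$ has a pole of order $r\geq1$. If $q$ is not singular, then $\alpha_0(q)\neq0$ and this expression has a pole of order $r+1$. If $c=0$, then $\alpha_0$ has a simple zero and $\beta_0(q)=0$, so it has a pole of order $r$. Either way we reach a contradiction.

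In case (2), $g_0$ has a pole of order $|c|n$ at $q$. So $f$ has another polar curve $E'$ through $q$. It is invariant, hence it is the unique other invariant branch, and we may assume that $E'=\{z=0\}$. The function $z^{n_{E'}}u^nf$ is holomorphic, which gives $n_{E'}\geq|c|n$. If $n_{E'}>b$, the same argument applies to $E'$, for which $c(E',q)=1/c$, and gives the opposite inequality. The restriction of $z^{n_{E'}}u^nf$ to $E$ then has order zero at $q$.
\end{proof}

This suggests the following notion. A \emph{cluster} is a non-zero effective divisor $D=\sum d_EE$ with connected support, invariant components and coprime coefficients, such that $c(E,q)=-d_{E'}/d_E$ whenever two of its components $E$ and $E'$ meet at $q$. A cluster is determined by its support, so there are finitely many and they can be listed. Let $h(D)\in\mathbb{N}\cup\{\infty\}$ be the order of $\cO_X(D)|_{D_{\red}}$, which is computable by Lemma \ref{lem:pic}.

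Let $\ell$ be the number of irreducible invariant curves of $X$. Let $\gamma$ be the minimum of $1$ and of all the $|c(E,q)|$ with $c(E,q)$ a negative rational number.

\begin{prop}\label{prop:slice}
Let $E_0$ be an invariant curve with $n_{E_0}>b\gamma^{-\ell}$. Then $E_0$ is a component of a cluster $D$ with $h(D)<\infty$, and
\[n_{E_0}<d_{E_0}\big(b+h(D)(p_g+1)\big)\text{ .}\]
\end{prop}

\begin{proof}
Let $I$ be the smallest set of invariant curves which contains $E_0$ and has the following property: if $E\in I$ meets the invariant curve $E'$ at a point $q$ with $c(E,q)$ negative and rational, then $E'\in I$. Each member of $I$ is reached from $E_0$ in fewer than $\ell$ steps. By Lemma \ref{lem:local}(2) and induction, $n_E>b$ for all $E\in I$. If two members of $I$ meet, the lemma applied to both shows that neither eigenvalue vanishes there, so we are in case (2) with equality. Therefore
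\[\sum_{E\in I}n_EE=nD\]
for some cluster $D$ and some integer $n\geq1$. At any point of $D_{\red}$ which is not a crossing of two members of $I$, we are in case (1).

By the lemma, $f$ induces a nowhere vanishing section of $\cO_X(nD)$ on $D_{\red}$. So $h=h(D)$ is finite and divides $n$. Put $j=n-b$ and $r=p_g+1$. We assume that $j\geq rh$, and derive a contradiction.

For every $E\in I$ we have $jd_E\leq n_E-b$. So the lemma shows that $f$ induces a nowhere vanishing section
\[\sigma\in H^0\big(jD,\cO_X(nD)|_{jD}\big)\text{ .}\]
As $D$ is invariant, $d_\F$ induces a partial connection on the restriction to $jD$ of each $\cO_X(mD)$. By \eqref{eq:flat}, the section $\sigma$ is horizontal.

The curve $D_{\red}$ is connected, so we can scale a trivialization $\tau$ of $\cO_X(hD)|_{D_{\red}}$ to get $\tau^{n/h}=\sigma$ on $D_{\red}$. In characteristic zero, roots of units lift uniquely across nilpotent thickenings. Hence $\tau$ extends to $jD$ with $\tau^{n/h}=\sigma$. Differentiating this equality shows that $\tau$ is horizontal too.

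For $1\leq i\leq r$ we have $ih\leq j$, so $\tau^i$ restricts to a horizontal, nowhere vanishing section of
\[\cO_X(ihD)|_{ihD}=\cO_X(ihD)/\cO_X\text{ .}\]
Since $H^1(X,\cO_X)=0$, it lifts to a rational function $f_i$ whose polar divisor is exactly $ihD$. Horizontality says that $d_\F f_i$ has no pole, that is, $d_\F f_i\in H^0(X,K_\F)$. As $r>p_g$, some non-trivial linear combination of the $f_i$ is killed by $d_\F$. It is not constant, because the $f_i$ have poles of different orders. It is therefore a first integral, a contradiction.
\end{proof}

We can now complete the proof of Theorem \ref{A}.

\begin{thm}\label{thm:algA}
There is an algorithm which, given $v$ and a bound on the degrees of its irreducible invariant curves, decides whether $p$ is strongly minimal. It returns a witness to non-minimality, or the strongly minimal set of Lemma \ref{lem:isolated}.
\end{thm}

\begin{proof}
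We test the four conditions of Theorem \ref{thm:criterion} in turn.

(1) The reduced invariant curves of a given degree form a constructible set, so we can decide whether there are finitely many up to the given bound. If there are infinitely many, a first integral exists and we find one by enumeration. Otherwise there is no first integral, and we list the irreducible invariant curves.

(2) Suppose that $v(f)=\lambda f$. By Lemma \ref{lem:val}, each zero or pole of $f$ is an invariant curve or a curve along which $v$ vanishes. Let $q_1,\dots,q_r\in k[x,y]$ be irreducible equations of these curves in the affine plane. Then (2) holds if and only if $\sum m_iv(q_i)/q_i\in k$ for some non-zero $m\in\mathbb{Z}^r$; the constant cannot be zero, as there is no first integral. This is a problem of linear algebra over $\mathbb{Q}$.

(3) Proposition \ref{prop:slice} and the discussion before Lemma \ref{lem:local} give a computable divisor which bounds the poles of $f$. The equation $v(f)=1$ is then a finite system of linear equations.

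(4) The functions $s$ and $t$ range over finite-dimensional vector spaces. We test whether $dg\wedge d(v(g))=0$, first for a non-constant $g\in K$ with polar divisor at most $P$, and then for the class $g$ of $T$ in $K[T]/(T^2-sT+t)$, where $s^2\neq4t$ and $s,t$ are not both constant. These are constructible conditions on finitely many coefficients. If (4) holds, one of them has a solution. Conversely, a solution gives a non-constant $g\in K^{\alg}$ with $v(g)$ algebraic over $k(g)$, which witnesses non-minimality by Fact \ref{fact:fibration}.
\end{proof}

The invariant curves depend only on $\F$. This gives a statement with no restriction on the foliation:

\begin{cor}
For each fixed $v$, there is an algorithm which decides, given $h\in K^*$, whether the generic type of the vector field $hv$ is strongly minimal.
\end{cor}

For example, the invariant curves determined in \cite{DN,DEJ} suffice to decide strong minimality for every change of time in a Lotka-Volterra system with algebraic coefficients.

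\subsection{Complex invariant curves}\label{sub:curves}

From now on, $X$ is the reduction of singularities of $\F$, and $H$ is the pullback of a line. Recall the group $\Lambda$ of subsection \ref{sub:connections}.

\begin{lem}\label{lem:cosets}
One can compute $\Lambda$, together with classes $M_1,\dots,M_r\in\Pic(X)$ such that the class of every irreducible invariant curve lies in some coset $M_i+\Lambda$.
\end{lem}

\begin{proof}
Let $C$ be an irreducible invariant curve, with local equation $h$ at a singular point. Multiplying $h$ by a formal unit does not change $d_\F h/h$ modulo $J$. So the residue of $\cO_X(C)$ depends only on which of the two formal invariant branches at each singular point lie in $C$. The contribution of a branch is determined by a finite truncation of its equation. Hence the residue belongs to a computable finite set.

Let $B_1,\dots,B_\rho$ be the strict transforms of the line at infinity and of the exceptional curves, with local equations $b_i$. They form a basis of $\Pic(X)$. For $a\in\mathbb{Z}^\rho$, the partial connections on $\cO_X(\sum a_iB_i)$ are the operators $d_\F+\theta$, where $\theta$ is a rational section of $K_\F$ such that
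\begin{equation}\label{eq:theta}
\theta-\sum_ia_i\frac{d_\F b_i}{b_i}
\end{equation}
is regular in every chart. The residue is the class of \eqref{eq:theta} modulo $J$. In particular $\theta$ lies in the finite-dimensional space $H^0(X,K_\F(\sum B_i))$. Regularity of \eqref{eq:theta} and a prescribed value of the residue are affine conditions on the pair $(a,\theta)$. So the classes admitting a given residue are the integer points of a computable affine subspace of $k^\rho$. They form a coset of $\Lambda$ if there are any, and residue zero gives $\Lambda$ itself.
\end{proof}

If $\Lambda=0$, this already bounds the degrees. Otherwise, Lemma \ref{lem:bott} gives $\Lambda=\mathbb{Z}L$ with $L^2=0$. By the Hodge index theorem $L\cdot H\neq0$, and we choose the sign so that $L\cdot H>0$. What remains is to bound $m$ from above for invariant curves of class $M_i+mL$.

Fix a Fubini-Study form $\omega_0$ on $X(\mathbb{C})$. Let $\mathcal{T}\subset\mathbb{P}(TX)$ be the closure of the set of tangent lines to $\F$ at non-singular points. We evaluate a real $2$-form $\Theta$ at $\xi\in\mathcal{T}$ using the bivector normalized by $\omega_0(\xi)=1$. A positive current is \emph{directed by $\F$} if it has the form $\Theta\mapsto\int\Theta(\xi)\,d\mu(\xi)$, for a finite positive measure $\mu$ on $\mathcal{T}$.

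\begin{defn}\label{def:ghost}
A \emph{ghost fibre} of $\F$ is a non-zero class in $\Lambda$ which is represented by a closed positive current directed by $\F$, and none of whose positive multiples is effective.
\end{defn}

There is a ghost fibre if and only if $\Lambda\neq0$ and the generator $L$ is one. We treat separately the two ways in which $L$ can fail to be a ghost fibre.

\begin{lem}\label{lem:effective}
Given an effective divisor $D$ in the class of a positive multiple of $L$, one can compute a bound on the degrees of the irreducible invariant curves.
\end{lem}

\begin{proof}
Let $C$ be an irreducible invariant curve which is not a component of $D$. By Lemma \ref{lem:bott} we have $C\cdot D=0$, so $C$ is disjoint from $D$. Thus $\cO_X(C)$ is trivial on every thickening of $D$.

Suppose that $L$ has infinite order on $Y=D_{\red}$. Then for each $i$ there is at most one $m$ with $(M_i+mL)|_Y$ trivial, and Lemma \ref{lem:pic} computes it.

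Suppose instead that $\cO_X(D)|_{D_{\red}}$ has finite order $h$, and take $Y=hD$. By Lemma \ref{lem:pic}(1), the bundle $\cO_X(hD)|_Y$ either has infinite order or is trivial. In the first case we conclude as before. In the second, a trivialization lifts to a section of $\cO_X(hD)$, because $H^1(X,\cO_X)=0$. We obtain a morphism $X\to\mathbb{P}^1$ having $hD$ as a fibre. As $C\cdot D=0$, the curve $C$ lies in a fibre, so $C\cdot H\leq hD\cdot H$.
\end{proof}

\begin{lem}\label{lem:sullivan}
There is a search which halts whenever $L$ is not represented by a closed positive current directed by $\F$. When it halts, it returns a bound on the degrees of the irreducible invariant curves.
\end{lem}

\begin{proof}
We search for a closed real $2$-form $\Theta$ such that
\begin{equation}\label{eq:certificate}
\Theta>0\text{ on }\mathcal{T}\qquad\text{and}\qquad[\Theta]\cdot L<0\text{ .}
\end{equation}
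Given such a form, an invariant curve $C$ of class $M_i+mL$ satisfies $[\Theta]\cdot(M_i+mL)=\int_C\Theta>0$, which bounds $m$ from above.

Let us show that $\Theta$ exists under the hypothesis. The currents defined by probability measures on $\mathcal{T}$ form a convex set $\mathcal{C}$, compact in the weak topology. The closed real currents of class $L/(L\cdot[\omega_0])$ form a closed affine subspace $\mathcal{A}$, and by hypothesis $\mathcal{A}\cap\mathcal{C}=\emptyset$. The Hahn-Banach theorem gives a smooth real $2$-form $\Theta_1$ and a real number $a$ such that $\Theta_1<a$ on $\mathcal{A}$ and $\Theta_1>a$ on $\mathcal{C}$. Being bounded above on $\mathcal{A}$, the form $\Theta_1$ vanishes on all exact currents, so it is closed. Since $\omega_0$ takes the value $1$ on both $\mathcal{A}$ and $\mathcal{C}$, the form $\Theta=\Theta_1-a\omega_0$ satisfies \eqref{eq:certificate}.

To make the search effective, view $X(\mathbb{C})$ as a compact semialgebraic submanifold of a real affine space, defined over the real algebraic numbers. Choose projective embeddings over $k$ whose hyperplane classes span $H^2(X,\mathbb{R})$. Let $\omega_1,\dots,\omega_\rho$ be their Fubini-Study forms, scaled by a common constant so that they are defined over the real algebraic numbers. Consider the forms $\sum a_i\omega_i+d\beta$, where $a_i\in\mathbb{Q}$ and $\beta$ is a polynomial $1$-form with rational coefficients. By Weierstrass approximation in the $C^1$ topology, they are uniformly dense among closed $2$-forms. The conditions \eqref{eq:certificate} are open, as $\mathcal{T}$ is compact. For each form in this countable family they are decidable by Tarski's theorem, as $\mathcal{T}$ is semialgebraic. So we enumerate the family until they hold.
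\end{proof}

We can now prove Theorem \ref{B}.

\begin{thm}\label{thm:algB}
There is an algorithm which takes $v$ as input and, when it halts, correctly decides whether $p$ is strongly minimal. It halts if $\F$ has no ghost fibre, and it halts if $p$ is not minimal.
\end{thm}

\begin{proof}
Compute $X$, $\Lambda$ and the classes $M_i$ of Lemma \ref{lem:cosets}. If $\Lambda=0$, the irreducible invariant curves have degree at most $\max_iM_i\cdot H$, and we apply Theorem \ref{thm:algA}. Otherwise we run three searches in parallel:
\begin{itemize}
\item for an effective divisor in the class of a positive multiple of $L$,
\item for a form $\Theta$ as in Lemma \ref{lem:sullivan},
\item for one of the four kinds of functions in Theorem \ref{thm:criterion}.
\end{itemize}
If one of the first two succeeds, Lemma \ref{lem:effective} or Lemma \ref{lem:sullivan} provides a degree bound, and we apply Theorem \ref{thm:algA}. This happens unless $L$ is a ghost fibre. The third search succeeds exactly when $p$ is not minimal.
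\end{proof}

\subsection{Systems without ghost fibres}\label{sub:noghost}

Theorem \ref{C} follows from Theorem \ref{thm:algB} and the next proposition.

\begin{prop}\label{prop:noghost}
In each of the five cases of Theorem \ref{C}, the foliation $\F$ has no ghost fibre.
\end{prop}

\begin{proof}
Suppose that $L$ is a ghost fibre, represented by a directed current $T$. We begin with two general observations.

First, $L$ is nef. Indeed, if $L\cdot R<0$ for an irreducible curve $R$, then Siu's decomposition gives $T\geq\varepsilon[R]$ for some $\varepsilon>0$. If $\eta$ is a local $1$-form defining $\F$, then $i\eta\wedge\bar\eta\wedge T=0$, so the same holds for $[R]$. Thus $R$ is invariant, and $L\cdot R=0$ by Lemma \ref{lem:bott}, a contradiction.

Second, we have
\begin{equation}\label{eq:K}
K_\F\cdot L=K_X\cdot L>0\text{ .}
\end{equation}
The equality holds because $N\cdot L=0$. For the inequality, note that $(K_X-L)\cdot H<0$, so $H^2(X,L)=0$. The Riemann-Roch theorem then gives $0=\dim H^0(X,L)\geq1-\frac12K_X\cdot L$.

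(1) If $T$ is a finite combination of curves, the integral class $L$ lies in the rational polyhedral cone that they span. So a multiple of $L$ is effective.

(2) The total transform of the given curve has only invariant components, and its class is a positive multiple of $H$. Lemma \ref{lem:bott} gives $L\cdot H=0$, which is impossible.

(3) Write $L=\sum a_iB_i$, and let $d_\F+\theta$ be a partial connection on it with zero residue, as in Lemma \ref{lem:cosets}. The function $\kappa=\theta(v)$ is regular on the affine plane outside a finite set, so it is a polynomial. Let $u=1/x$, a local equation for the line at infinity. By \eqref{eq:theta}, up to a multiple of $v(u)/u=-A/x$, the function $\kappa$ has a pole of order at most that of $v$ along this line. So $\deg\kappa\leq d-1$.

The reduced singular points of the affine plane are not blown up, and $\kappa$ vanishes at each of them because the residue is zero. If $\kappa\neq0$, a general member of the pencil spanned by $A$ and $B$ has no factor in common with $\kappa$. By B\'ezout's theorem there would be at most $d(d-1)$ such points. So $\theta=0$, and \eqref{eq:theta} shows that $B_i$ is invariant whenever $a_i\neq0$.

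Write $\sum a_iB_i=L_+-L_-$, with $L_+$ and $L_-$ effective and without common component. Then $L_+\neq0$, since $L\cdot H>0$. By Lemma \ref{lem:bott} we have $L\cdot L_+=0$, so $L_+^2=L_+\cdot L_-\geq0$. By the Hodge index theorem, $L_+$ is a positive rational multiple of $L$. So a multiple of $L$ is effective.

(4) The class $K_\F$ is that of the polar divisor of $v$ minus its divisor of zeros. The first is orthogonal to $L$ by Lemma \ref{lem:bott}, and the second has non-negative intersection with $L$. This contradicts \eqref{eq:K}.

(5) Here $K_X^2\geq0$, so $-K_X$ is effective by the Riemann-Roch theorem. As $L$ is nef, this again contradicts \eqref{eq:K}.
\end{proof}

\begin{rem}
We do not claim that ghost fibres never exist. Pullbacks of Hilbert modular foliations, whose conormal bundles can be pseudo-effective without having an effective multiple \cite{Touzet}, are natural candidates. What would make the algorithm halt on all inputs is a computable upper bound on $m$ for invariant curves of class $M_i+mL$, when $L$ is a ghost fibre.
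\end{rem}

\end{document}
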